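# Quotient completions over weak products: a reflection theorem and a sharp obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioffo proved a universal property for the quotient completion of a biased elementary doctrine with full weak comprehensions and comprehensive diagonals. He asked whether some 2-category of biased doctrines turns this completion, and strictification, into left biadjoints. We remove both hypotheses and extend the theorem to doctrines with a coverage, where the completion becomes a reflection. We then settle the question. For strictification the answer is yes. For the quotient completion it is no, whatever the 1-cells and the unit, and we determine the largest class of biased doctrines on which such a biadjunction exists. If morphisms need not preserve products, the completion is a lax idempotent pseudomonad on all biased doctrines.

## 1. Introduction

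Let **ED** be the 2-category of elementary doctrines. Let **QE** consist of the elementary doctrines with comprehensive diagonals and stable effective quotients of effective descent, with the **ED**-morphisms that preserve quotients. Pullbacks may be missing, so *stable* means the following: for every quotient $q$ and arrow $x$ with the same codomain, $xd$ factors through $q$ for some quotient $d$. Requiring full strict comprehensions, and their preservation, gives the 2-category **QD** of [MR1, C].

### Known results

* Maietti and Rosolini [MR1, MR2] proved that the quotient completion $P\mapsto\overline P$ is a left biadjoint when the base has finite products.
* Carboni and Vitale [CV] proved that the exact completion of a category with weak finite limits classifies left covering functors. They noted that these functors do not compose, so the canonical embedding is not the unit of a biadjunction. Shulman [S] repaired this by making exact categories reflective in unary sites.
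* Cioffo [C, Theorem 6.15] treated biased elementary doctrines, whose bases have only weak finite products. He proved that **QD**-morphisms $\overline P\to R$ correspond to left covering morphisms $P\to R$, provided $P$ has full weak comprehensions and comprehensive diagonals. In [C, §7] he left open the existence of biadjunctions for this completion and for the strictification $P^s$, and the study of the associated monads.
* Dagnino and Pasquali [DP1, DP2] obtained a lax idempotent quotient completion for relational doctrines and characterized it by projective covers. They need no products, but they need composition of relations, that is, a form of existential quantification. Their morphisms need not preserve products, so their biadjunction does not concern **QD**.

### New results

A *coverage* is a stable class of arrows along which predicates descend. *Local* products and comprehensions are weak ones whose factorizations need only exist after passing to a cover. A morphism is *left covering* if it preserves covers and local products. Precise definitions are in §2 and §5. An object of **QE** carries the coverage consisting of its quotients.

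**Theorem A.** *Let $P$ be a doctrine with a coverage and local products. There are $\widehat P\in\mathbf{QE}$ and a left covering morphism $J:P\to\widehat P$ such that, for every $R\in\mathbf{QE}$, composition with $J$ is an equivalence*
$$\mathbf{QE}(\widehat P,R)\simeq\mathbf{Lco}(P,R)$$
*onto the category of left covering morphisms. These morphisms form a 2-category in which $\mathbf{QE}$ is full and bireflective.*

*The same holds for $\mathbf{QD}$ if local comprehensions are also required and preserved. If $P$ is any biased elementary doctrine with the trivial coverage, then $\widehat P=\overline P$.*

In the next theorem **Q** is either **QE** or **QD**, and bracketed text applies only to **QD**. We write $\delta(x,y)$ for the equality predicate evaluated at parallel arrows $x,y$. A biased elementary doctrine [with full weak comprehensions] is *essentially strict* if every weak product $(p_i:W\to X_i)_{1\le i\le n}$ with $n\ge0$ [and every weak comprehension $p_1:W\to X_1$] admits $h:W\to W$ such that
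$$\delta(p_ih,p_i)=\top\ \text{ for all }i,\qquad \bigwedge_i\delta(p_iu,p_iv)\le\delta(hu,hv)\ \text{ for all }u,v.\tag{S}$$

**Theorem B.** *Let $\mathcal K$ be a class of biased elementary doctrines [with full weak comprehensions] containing the objects of $\mathbf Q$. The following are equivalent.*

1. *There are a bicategory $\mathbf K$ with class of objects $\mathcal K$ and a biadjunction $L\dashv U$, where $U:\mathbf Q\to\mathbf K$, such that $UR=R$ and $LP\simeq\overline P$ on objects.*
2. *Every member of $\mathcal K$ is essentially strict.*

*The doctrine of invariant subsets of finite free $G$-sets, for a nontrivial finite group $G$, is not essentially strict.*

Nothing is assumed about the cells of **K**, their composition, or the unit. The counterexample satisfies all the hypotheses of Cioffo's theorem.

**Theorem C.** *Biased elementary doctrines and interpretations (Definition 2.4) form a 2-category $\mathbf{Bia}$ with the following properties.*

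1. *Strictification is left biadjoint to the forgetful 2-functor $\mathbf{ED}\to\mathbf{Bia}$.*
2. *The assignment $P\mapsto\overline P$ is a lax idempotent pseudomonad on $\mathbf{Bia}$. Its pseudoalgebras are the elementary quotient doctrines (Definition 2.7), and its pseudomorphisms are the interpretations preserving quotients.*

No existential quantifiers are used. For instance, Theorems A and C apply to $X\mapsto(\mathbb Q\cap[0,1])^X$, with two-valued equality, on the category of all free $G$-sets. This doctrine has no terminal object in its base, no full comprehensions and no existential quantifiers. It therefore lies outside the hypotheses of the results listed above.

The idea of obtaining a reflection by remembering covers is Shulman's, and our arrows adapt his anafunctor construction. Rosolini suggested relating weak products of doctrines to topologies [C, Remark 5.6]. Specifying the action of a morphism on relations as data follows [DP1]. We do not treat the quantitative examples of [DP1] or the higher arities of [S].

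Categories are small relative to a universe, and we use the axiom of choice.

## 2. Doctrines, covers and quotients

For $P:\mathcal C^{op}\to\mathsf{InfSL}$, an element $\alpha\in P(X)$ and an arrow $x:Z\to X$, write $\alpha(x)$ for $P_x\alpha$.

**Definition 2.1.** A *doctrine* is such a functor $P$, on an arbitrary category $\mathcal C$, together with elements $\delta(x,y)\in P(Z)$ for all $x,y:Z\to X$. These are natural in $Z$ and satisfy
$$\delta(x,x)=\top,\qquad\delta(x,y)=\delta(y,x),\qquad\delta(x,y)\wedge\delta(y,z)\le\delta(x,z),$$
$$\delta(x,y)\le\delta(fx,fy),\qquad\alpha(x)\wedge\delta(x,y)\le\alpha(y).$$
Write $x\approx y$ if $\delta(x,y)=\top$. The doctrine is *extensional*, or has comprehensive diagonals, if $\approx$ is equality.

Let $\mathbf X=(X_1,\dots,X_n)$ be a list of objects. A *cone* $x:Z\to\mathbf X$ is a tuple of arrows $x_i:Z\to X_i$. For cones put $\delta(x,y)=\bigwedge_i\delta(x_i,y_i)$.

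For $n\ge1$, a *predicate* on $\mathbf X$ is a family $\varphi(x)\in P(Z)$, indexed by cones and natural in $Z$, such that $\varphi(x)\wedge\delta(x,y)\le\varphi(y)$. On the empty list we allow only the predicate $\top$. Predicates form a semilattice $P[\mathbf X]$, and $P[X]=P(X)$ by Yoneda.

A *substitution* $s:\mathbf X\to\mathbf Y$ consists of a function $k$ on indices and arrows $f_j:X_{k(j)}\to Y_j$. It acts on cones by $sx=(f_jx_{k(j)})_j$ and on predicates by $(s^*\varphi)(x)=\varphi(sx)$. Cones, and families of arrows $X_i\to Y_i$, are special cases. Lists and substitutions form the free finite product completion $\mathcal C_s$.

An *equivalence relation* on $X$ is a reflexive, symmetric and transitive $\rho\in P[X,X]$. It satisfies $\delta\le\rho$. For a list $\rho$ of equivalence relations put $\rho(x,y)=\bigwedge_i\rho_i(x_i,y_i)$. Define
$$(s^*\rho)(u,v)=\rho(su,sv),\qquad\ker s=s^*\delta,$$
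$$\mathrm{Des}(\kappa)=\{\varphi\in P[\mathbf X]:\varphi(x)\wedge\kappa(x,y)\le\varphi(y)\text{ for all }x,y\}\qquad(\kappa\in P[\mathbf X,\mathbf X]).$$

**Lemma 2.2.** *If $\mathcal C$ has weak finite products, doctrines on $\mathcal C$ are exactly biased elementary doctrines with specified equality, and $\mathbf X\mapsto P[\mathbf X]$ is the strictification $P^s$.*

*Proof.* Given a biased elementary doctrine, define $\delta(x,y)$ by reindexing the equality on a weak product $p:W\to(X,X)$ along any $w$ with $pw=(x,y)$. The result is independent of $p$ and $w$ by [C, Lemma 3.9 and Corollary 3.10], so it is natural.

The first three axioms of [C, Definition 3.4] become reflexivity and the last two inequalities of Definition 2.1. The fourth becomes
$$\delta(x,y)\wedge\delta(x,x')\wedge\delta(y,y')\le\delta(x',y').$$
Given reflexivity, this is equivalent to symmetry and transitivity. Conversely, a doctrine has the biased equalities $\delta(p_1,p_2)$.

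For a weak product $p:W\to\mathbf X$ of a nonempty list, the proof-irrelevant elements of [C] form $\mathrm{Des}(\ker p)$. Such an element $\alpha$ corresponds to the predicate defined by $\varphi(pw)=\alpha(w)$. ∎

Elementary doctrines are the doctrines with finite products in which each product cone has kernel $\delta$. For these, $P[\mathbf X]\cong P(\prod\mathbf X)$ when $n\ge1$.

**Example 2.3.** The equality does have to be specified. On finite-dimensional real vector spaces, let $P(Z)$ consist of the subsets closed under $z\mapsto-z$. Both
$$\delta(x,y)=\{z:xz=\pm yz\}\quad\text{and}\quad\delta'(x,y)=\{z:xz=yz\}$$
satisfy Definition 2.1. The diagonal $\alpha\subseteq\mathbb R^2$ is "reindexed by projections" in the sense of [C], because the product $p$ is strict. It is not proof-irrelevant for $\delta$: the arrows $u=\langle1,1\rangle$ and $v=\langle1,-1\rangle$ satisfy $pu\approx pv$, but $\alpha(u)\ne\alpha(v)$. So the converse left open in [C, Remark 4.5] is false.

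A *morphism* $(F,f):P\to P'$ is a functor $F$ with natural, finite-meet-preserving maps $f:P(X)\to P'(FX)$ such that $f\delta(x,y)=\delta(Fx,Fy)$. A *2-cell* $(F,f)\Rightarrow(G,g)$ is a natural transformation $\theta$ with $f\alpha\le(g\alpha)(\theta_X)$. These are the cells used in [C]. The 1-cells of **ED** are the morphisms preserving finite products.

**Definition 2.4.** An *interpretation* $F:P\to P'$ is a functor $F$ with finite-meet-preserving maps $F:P[\mathbf X]\to P'[F\mathbf X]$ that commute with substitutions and preserve $\delta$. A *2-cell* $F\Rightarrow G$ is a natural transformation $\theta$ with $F\varphi\le\theta^*G\varphi$ for every predicate $\varphi$.

An interpretation satisfies $F(\varphi(x))=(F\varphi)(Fx)$ and preserves kernels. It preserves every inequality between meets of substitution instances of predicates. In particular it preserves equivalence relations and maps $\mathrm{Des}(\rho)$ into $\mathrm{Des}(F\rho)$.

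**Definition 2.5.** A *coverage* on $P$ is a class of arrows, called *covers*, that contains the identities, is closed under composition, and satisfies the following for each cover $e:U\to X$.

* **(C1)** For every $x:Z\to X$ there are a cover $d$ and an arrow $u$ with $xd=eu$.
* **(C2)** The map $e^*:P(X)\to\mathrm{Des}(\ker e)$ is bijective.

The *trivial* coverage consists of the identities.

A statement about arrows out of $Z$ holds *locally* if it holds after restricting them all along some cover of $Z$. We often omit that cover from the notation. By (C1), finitely many covers of $Z$ have a common refinement. By (C2), restriction along a cover reflects the order, so inequalities can be checked locally.

A substitution $s:\mathbf X'\to\mathbf X$ is *covering* if every cone $x$ into $\mathbf X$ locally satisfies $x\approx sw$ for some $w$. A finite family of covers is covering.

**Lemma 2.6.** *If $s:\mathbf X'\to\mathbf X$ is covering and $\mathbf X$ is nonempty, then $s^*:P[\mathbf X]\to\mathrm{Des}(\ker s)$ is an isomorphism.*

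*Proof.* The map reflects the order because inequalities can be checked locally.

Let $\psi\in\mathrm{Des}(\ker s)$ and $x:Z\to\mathbf X$. Choose a cover $e$ and a cone $w$ with $xe\approx sw$. Since $\delta(eu,ev)\le\delta(swu,swv)$, we have $\psi(w)\in\mathrm{Des}(\ker e)$. So there is a unique $\varphi(x)\in P(Z)$ with $\varphi(x)(e)=\psi(w)$.

We claim that $\varphi(x)(t)=\psi(w')$ whenever $xt\approx sw'$. Indeed, locally $t=eu$, and then $swu\approx sw'$, so $\varphi(x)(t)=\psi(wu)=\psi(w')$.

This property characterizes $\varphi(x)$ independently of the choices. It shows that $\varphi$ is natural and that $s^*\varphi=\psi$. Lifting two cones locally through $s$ shows that $\varphi(x)\wedge\delta(x,y)\le\varphi(y)$. ∎

**Definition 2.7.** An arrow $q$ is a *quotient* if every $g$ with the same domain and $\ker q\le\ker g$ factors uniquely through $q$. A *quotient doctrine* is an extensional doctrine $R$ satisfying:

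* **(Q1)** Every equivalence relation is the kernel of a quotient.
* **(Q2)** For every nonempty finite family $q:\mathbf X\to\mathbf Y$ of quotients, $q^*:R[\mathbf Y]\to\mathrm{Des}(\ker q)$ is bijective.

It is *stable* if its quotients satisfy (C1).

Quotients are epic and are determined up to isomorphism by their kernels. In particular, a quotient with kernel $\delta$ is invertible.

**Lemma 2.8.** *In a quotient doctrine:*

1. *every cone factors as $mq$, with $q$ a quotient and $\ker m=\delta$;*
2. *quotients compose;*
3. *if $gf$ is a quotient, so is $g$.*

*Proof.* (1) Factor the cone through a quotient $q$ with the same kernel. Then $q^*\ker m=q^*\delta$, so $\ker m=\delta$ by (Q2).

(2) If $\ker(q'q)\le\ker g$, then $g=g'q$ for some $g'$. Restriction along $(q,q)$ reflects the order, so $\ker q'\le\ker g'$ and $g'$ factors through $q'$. The factorization is unique because $q'q$ is epic.

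(3) Write $g=mq$ as in (1). Since $\ker(gf)=\ker(qf)$, there is $s$ with $sgf=qf$. Hence $ms=1$. By extensionality $m$ is monic, so it is invertible. ∎

Thus the quotients of a stable quotient doctrine form a coverage. We use this coverage on such doctrines, except that the notation $\overline P$ always refers to the trivial one.

The objects of **QE** are exactly the elementary stable quotient doctrines. The only point to check is (Q2). Stability and effective descent imply that restriction along $(q,q)$ reflects the order. So quotients compose by the proof of (2), they form a coverage, and Lemma 2.6 gives (Q2). When pullbacks exist, (3) shows that (C1) is equivalent to stability under pullback. Hence **QD** has its usual meaning.

## 3. The completion

Fix a doctrine $P$ with a coverage. No products are assumed in §3 or §4.

**The base.** Objects are pairs $A=(X,\rho)$ with $\rho$ an equivalence relation on $X$. A *map* from $A$ to $B=(Y,\sigma)$ is a relation $x\mapsto y$ between arrows $x:Z\to X$ and $y:Z\to Y$ with a common domain, such that:

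* **(M1)** if $x\mapsto y$, then $xu\mapsto yu$;
* **(M2)** every $x$ locally has a value $y$;
* **(M3)** if $x\mapsto y$ and $x'\mapsto y'$ have the same domain, then $\rho(x,x')\le\sigma(y,y')$.

Maps form a category under composition of relations. Two maps $a,a'$ are *equivalent* if $x\mapsto_ay$ and $x\mapsto_{a'}y'$ imply $\sigma(y,y')=\top$. This is reflexive by (M3) and is symmetric. It is transitive because the middle map locally has a value.

Equivalence respects composition. Let $a\sim a'$, and let $b\sim b'$ have codomain $(T,\tau)$. Suppose $x\mapsto_ay\mapsto_bz$ and $x\mapsto_{a'}y'\mapsto_{b'}z'$. Locally $y\mapsto_{b'}z''$. Then $\tau(z,z'')=\top$ and $\tau(z'',z')\ge\sigma(y,y')=\top$.

The arrows of the base of $\widehat P$ are the equivalence classes of maps.

An arrow $f:X\to Y$ with $\rho\le f^*\sigma$ gives an arrow $[f]:A\to B$, represented by $x\mapsto fx$. Put $JZ=(Z,\delta)$ and $Jf=[f]$. Each $x:Z\to X$ gives $[x]:JZ\to A$, and we write $c_A=[1_X]:JX\to A$. By (M1) and (M3),
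$$x\mapsto_ay\quad\Longrightarrow\quad a[x]=[y].\tag{1}$$

A *presentation* of $a$ is a pair $e\mapsto_af$ in which $e$ is a cover of $X$. Presentations exist by (M2), and finitely many arrows out of $A$ can be presented with the same $e$.

**The fibres.** Put $\widehat P(A)=\mathrm{Des}(\rho)$. Let $\mathbf B=((Y_i,\sigma_i))_i$, let $\varphi\in\mathrm{Des}(\sigma)$, and let $a:A\to\mathbf B$ be a cone. There is a unique $\varphi\langle a\rangle\in\mathrm{Des}(\rho)$ such that
$$\varphi\langle a\rangle(x)=\varphi(y)\quad\text{whenever }x\mapsto_{a_i}y_i\text{ for all }i.\tag{2}$$

To see this, choose a common presentation $e\mapsto f$. By (M3), $\varphi(f)\in\mathrm{Des}(\ker e)$, so $\varphi(f)=\alpha(e)$ for a unique $\alpha\in P(X)$. Suppose $x\mapsto y$ under any representatives of the $a_i$. Locally $x=eu$, so $\sigma(fu,y)=\top$ and $\alpha(x)=\varphi(fu)=\varphi(y)$. Finally $\alpha\in\mathrm{Des}(\rho)$, since locally
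$$\alpha(x)\wedge\rho(x,x')\le\varphi(y)\wedge\sigma(y,y')\le\varphi(y')=\alpha(x').$$

By (2), this operation preserves finite meets and satisfies $\varphi\langle a\rangle\langle b\rangle=\varphi\langle ab\rangle$ and $\alpha\langle1\rangle=\alpha$. So it makes $\widehat P$ a functor. For $a,b:A\to B$ define $\delta(a,b)=\sigma\langle a,b\rangle$.

The axioms of Definition 2.1 follow by evaluating locally with (2). The first three hold because $\sigma$ is an equivalence relation, the fourth by (M3), and the fifth by the definition of $\mathrm{Des}(\sigma)$. Also $\delta(a,b)=\top$ says exactly that $a$ and $b$ are equivalent. So $\widehat P$ is an extensional doctrine.

**Predicates.** The assignment $\varphi\mapsto\varphi\langle-\rangle$ is an isomorphism
$$\mathrm{Des}(\sigma)\cong\widehat P[\mathbf B].\tag{3}$$
Its inverse sends $\psi$ to $\psi'(y)=\psi([y])\in\widehat P(JZ)=P(Z)$. This lies in $\mathrm{Des}(\sigma)$ because $\delta([y],[y'])=\sigma(y,y')$. One composite is the identity because $\varphi\langle[y]\rangle=\varphi(y)$. For the other, if $x\mapsto_ay$, then (1) gives
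$$\psi(a)(x)=\psi(a[x])=\psi'(y)=\psi'\langle a\rangle(x).$$

We treat (3) as an identification. Then $J$ is an interpretation that is the identity on predicates. Moreover $(\ker a)(x,x')=\sigma(y,y')$ whenever $x\mapsto_ay$ and $x'\mapsto_ay'$.

For the trivial coverage every arrow has the form $[f]$, and $[f]=[g]$ if and only if $\sigma(f,g)=\top$. So for biased $P$ we recover the doctrine $\overline P$ of [C].

**Proposition 3.1.** *$\widehat P$ is a stable quotient doctrine. Every arrow of the form $[e]$, with $e$ a cover, is a quotient. Every quotient is, up to an isomorphism of its codomain, of the form $[1]:(X,\rho)\to(X,\lambda)$.*

*Proof.* Consider $[e]:(U,\tau)\to(X,\lambda)$, whose kernel is $e^*\lambda$. Let $g:(U,\tau)\to B$ satisfy $e^*\lambda\le\ker g$. Let $h$ be the relation consisting of the pairs $eu\mapsto y$ with $u\mapsto_gy$. Condition (M1) is clear, (M2) follows from (C1) and (M2) for $g$, and (M3) is the assumed inequality.

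The map $h[e]$ contains the map $g$, so they are equivalent by (M3). If $h[e]=h'[e]$, then $\delta(h,h')(e)=\top$, so $h=h'$. Thus $[e]$ is a quotient.

By (2) and (3), the equivalence relations on $(X,\rho)$ are the equivalence relations $\lambda\ge\rho$ on $X$. Such a $\lambda$ is the kernel of the quotient $[1]:(X,\rho)\to(X,\lambda)$. This proves (Q1) and the last assertion. Restriction along a family of these arrows is the inclusion $\mathrm{Des}(\lambda)\subseteq\mathrm{Des}(\rho)$, which gives (Q2).

Finally, let $a:B\to(X,\lambda)$ have presentation $e\mapsto f$. By (1), $a[e]=[f]$, and $[f]$ factors through $[1]:(X,\rho)\to(X,\lambda)$. Since $[e]$ is a quotient, this proves stability. ∎

## 4. The extension theorem

**Theorem 4.1.** *Let $R$ be a quotient doctrine.*

1. *Every interpretation $F:P\to R$ sending covers to quotients equals $\widehat FJ$ for a quotient-preserving interpretation $\widehat F:\widehat P\to R$.*
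2. *Let $G,H:\widehat P\to R$ be interpretations, with $G$ preserving quotients. Every 2-cell $GJ\Rightarrow HJ$ extends uniquely to a 2-cell $G\Rightarrow H$.*

*Hence composition with $J$ is an equivalence from quotient-preserving interpretations $\widehat P\to R$ to interpretations $P\to R$ sending covers to quotients.*

*Proof.* (1) For $A=(X,\rho)$ choose a quotient $q_A:FX\to\widehat FA$ with kernel $F\rho$, taking $q_{JX}=1$.

Let $a:A\to B$ have presentation $e\mapsto f$. Since $e^*\rho\le f^*\sigma$, we have $\ker(q_AFe)\le\ker(q_BFf)$. The arrow $q_AFe$ is a quotient. So there is a unique $\widehat Fa$ with $\widehat Fa\,q_A\,Fe=q_B\,Ff$. We claim that
$$\widehat Fa\;q_A\,Fx=q_B\,Fy\tag{4}$$
whenever $x\mapsto y$ under any representative of $a$.

Choose a cover $d$ with $xd=eu$. Then $\sigma(yd,fu)=\top$. Applying $F$ and using extensionality of $R$ gives
$$q_BF(yd)=q_BF(fu)=\widehat Fa\;q_AF(xd).$$
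Cancelling the epimorphism $Fd$ proves (4).

By (4), $\widehat Fa$ is independent of the choices, $\widehat F$ is a functor extending $F$, and $\widehat Fc_A=q_A$. Also $\widehat F[1]\,q_{(X,\rho)}=q_{(X,\lambda)}$. So $\widehat F$ preserves quotients, by Lemma 2.8(3) and Proposition 3.1.

For $\varphi\in\widehat P[\mathbf A]=\mathrm{Des}(\rho)$ we have $F\varphi\in\mathrm{Des}(F\rho)$. By (Q2) there is a unique $\widehat F\varphi$ with $q_{\mathbf A}^*\widehat F\varphi=F\varphi$. This assignment preserves finite meets. It preserves equality because $q_A^*\delta=F\rho$.

Let $s:\mathbf A\to\mathbf B$ be a substitution with components $a_j:A_{k(j)}\to B_j$. Choose covers $e_i$ and presentations $e_{k(j)}\mapsto_{a_j}f_j$. Let $t$ be the substitution with components $f_j$. For $\varphi\in\widehat P[\mathbf B]$ we have $e^*s^*\varphi=t^*\varphi$ in $P$. Together with (4), this gives
$$(q_{\mathbf A}Fe)^*\widehat F(s^*\varphi)=(Ft)^*F\varphi=(q_{\mathbf A}Fe)^*(\widehat Fs)^*\widehat F\varphi.$$
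By (Q2), $\widehat F(s^*\varphi)=(\widehat Fs)^*\widehat F\varphi$. So $\widehat F$ is an interpretation.

(2) Let $\theta:GJ\Rightarrow HJ$. The arrow $Gc_A$ is a quotient, and
$$\ker Gc_A=GJ\rho\le\theta_X^*HJ\rho=\ker(Hc_A\,\theta_X).$$
So there is a unique $\hat\theta_A$ with $\hat\theta_A\,Gc_A=Hc_A\,\theta_X$. Any extension of $\theta$ must satisfy this equation, and $\hat\theta_{JX}=\theta_X$.

Since $[x]=c_AJx$, we get $\hat\theta_A\,G[x]=H[x]\,\theta_Z$ for all $x:Z\to X$. If $a$ has a presentation $e\mapsto f$ with domain $U$, then
$$\hat\theta_B\,Ga\,G[e]=H[f]\,\theta_U=Ha\,\hat\theta_A\,G[e].$$
As $G[e]$ is epic, $\hat\theta$ is natural. Finally, restricting $G\varphi\le\hat\theta^*H\varphi$ along $Gc_{\mathbf A}$ gives the true inequality $GJ\varphi\le\theta^*HJ\varphi$. So it holds by (Q2). ∎

The next result is the analogue, for arbitrary coverages, of the projective cover characterizations in [CV, DP2].

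**Proposition 4.2.** *In Theorem 4.1, $\widehat F$ is an equivalence if and only if:*

1. *every map $F:P[\mathbf X]\to R[F\mathbf X]$ is bijective;*
2. *every object of $R$ admits a quotient from some $FX$;*
3. *for every quotient $q:FY\to B$ and every $g:FX\to B$, there are a cover $e$ and an arrow $f$ with $g\,Fe=q\,Ff$.*

*Proof.* By §3, $J$ has these properties, and they are invariant under equivalence.

Conversely, by (1), $F$ is bijective on equivalence relations and restricts to isomorphisms $\mathrm{Des}(\rho)\cong\mathrm{Des}(F\rho)$. So $\widehat F$ is bijective on predicates. It is therefore faithful, by extensionality, and it is essentially surjective by (2).

Given $g:\widehat FA\to\widehat FB$, declare $x\mapsto y$ when $g\,q_AFx=q_BFy$. Condition (M1) is clear, and (M2) follows from the third hypothesis. Condition (M3) follows from the first hypothesis and
$$F(\rho(x,x'))=\delta(q_AFx,q_AFx')\le\delta(q_BFy,q_BFy')=F(\sigma(y,y')).$$
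By equation (4), $\widehat F$ sends this map to $g$. So $\widehat F$ is an equivalence of bases and is bijective on predicates, which makes it an equivalence of doctrines. ∎

## 5. Proof of Theorem A

Let $\varphi\in P[\mathbf X]$, and let $p:W\to\mathbf X$ be a cone with $\varphi(p)=\top$.

* The cone $p$ *covers* $\varphi$ if every $x$ with $\varphi(x)=\top$ locally satisfies $x\approx pw$ for some $w$.
* The cone $p$ *tabulates* $\varphi$ if $\ker p=\delta$ and every such $x$ equals $pw$ for a unique $w$.

A *local product* is a cone covering $\top$, that is, a covering cone. A *local comprehension* of $\alpha\in P(X)$ is an arrow covering $\alpha$.

We say that $P$ *has local products* if every finite list, including the empty one, has one. It *has local comprehensions* if every $\alpha$ has one, say $p$, that is full: $\beta(p)=\top$ implies $\alpha\le\beta$. Weak products and full weak comprehensions are examples, for any coverage.

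**Lemma 5.1.** *In a stable quotient doctrine, a cone covers $\varphi$ if and only if it has the form $tq$, with $q$ a quotient and $t$ a tabulation of $\varphi$. In particular, a cone with kernel $\delta$ that covers $\varphi$ tabulates it. Products and strict comprehensions are tabulations.*

*Proof.* A cone $tq$ covers $\varphi$ by (C1). Conversely, let $p$ cover $\varphi$, and write $p=tq$ as in Lemma 2.8(1). Then $\varphi(t)=\top$ by (Q2).

If $\varphi(x)=\top$, there are a quotient $d$ and an arrow $w$ with $xd=tw$. Now $\ker d\le\ker(xd)=\ker w$, so $w=w'd$ and $x=tw'$. The arrow $w'$ is unique by extensionality. So $t$ is a tabulation.

If $\ker p=\delta$, then $q$ is invertible. If $p$ is a product or a strict comprehension, it has the same universal property as $t$, so again $q$ is invertible. ∎

For $\varphi\in\mathrm{Des}(\rho)$, write $\varphi_\rho$ for the corresponding predicate of $\widehat P$ on $\mathbf A=((X_i,\rho_i))_i$.

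**Proposition 5.2.** *Suppose $p$ covers $\varphi\in P[\mathbf X]$.*

1. *The cone $Jp$ covers $J\varphi$, and every $\varphi_\rho$ has a tabulation.*
2. *In Theorem 4.1, suppose $R$ is stable. Then $\widehat F$ preserves the tabulations of all the $\varphi_\rho$ if and only if $Fp$ covers $F\varphi$.*

*Proof.* We use the following consequence of (C1). In a stable quotient doctrine, if $q$ is a family of quotients and $p'$ covers $q^*\psi$, then $qp'$ covers $\psi$.

(1) Let $a:B\to J\mathbf X$ satisfy $\varphi\langle a\rangle=\top$, and choose a common presentation $e\mapsto x$. Then $\varphi(x)=\top$. After refining $e$ we have $x\approx pw$, so $a[e]=Jp\,Jw$. As $[e]$ is a quotient, $Jp$ covers $J\varphi$.

It follows that $c_{\mathbf A}Jp$ covers $\varphi_\rho$. Lemma 5.1 gives
$$c_{\mathbf A}\,Jp=tr,\tag{5}$$
with $t$ a tabulation of $\varphi_\rho$ and $r$ a quotient.

(2) If $Fp$ covers $F\varphi$, then $q_{\mathbf A}Fp=\widehat Ft\,\widehat Fr$ covers $\widehat F\varphi_\rho$. Hence so does $\widehat Ft$. Its kernel is $\delta$, so it is a tabulation. Conversely, take $\rho=\delta$ in (5). Then $Fp=\widehat Ft\,\widehat Fr$ covers $F\varphi$ by Lemma 5.1. ∎

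Next we show that a left covering morphism carries a unique structure of interpretation.

**Lemma 5.3.** *Let $P,P'$ have coverages. Let $(F,f):P\to P'$ be a morphism that preserves covers and sends some local product of each list to a local product. Then it is left covering and extends uniquely to an interpretation. The two notions of 2-cell agree for such morphisms.*

*Proof.* Let $p:W\to\mathbf X$ be the given local product, and let $p'$ be another. Then $pe\approx p'w$ for some cover $e$. The cone $Fp\,Fe\approx Fp'\,Fw$ is covering, so $Fp'$ is covering. Thus $(F,f)$ is left covering.

Let $\mathbf X$ be nonempty, let $\varphi\in P[\mathbf X]$, and put $\alpha=f(\varphi(p))$. Choose a local product $(w,w')$ of $(W,W)$. Applying $f$ to $\varphi(pw)\wedge\delta(pw,pw')\le\varphi(pw')$ gives
$$\alpha(Fw)\wedge\delta(Fp\,Fw,Fp\,Fw')\le\alpha(Fw').$$
Since $(Fw,Fw')$ is covering, $\alpha\in\mathrm{Des}(\ker Fp)$. By Lemma 2.6 there is a unique $F\varphi$ with $(F\varphi)(Fp)=\alpha$. For every cone $x$ we have
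$$(F\varphi)(Fx)=f(\varphi(x)).\tag{6}$$
Indeed, if $xe\approx pu$ with $e$ a cover, both sides restrict along the cover $Fe$ to $\alpha(Fu)$.

Any interpretation extending $(F,f)$ satisfies (6), which proves uniqueness. By Lemma 2.6, preservation of meets, equality and substitution can be checked at $Fp$, where it follows from (6). For example,
$$F(s^*\varphi)(Fp)=f(\varphi(sp))=(F\varphi)(Fs\,Fp).$$
Finally, a 2-cell $\theta:(F,f)\Rightarrow(G,g)$ of morphisms satisfies
$$(F\varphi)(Fp)=f(\varphi(p))\le g(\varphi(p))(\theta_W)=(\theta^*G\varphi)(Fp).$$
So $F\varphi\le\theta^*G\varphi$. ∎

Taking trivial coverages, we see that **ED**-morphisms are the same as product-preserving interpretations, with the same 2-cells.

*Proof of Theorem A.* By Propositions 3.1 and 5.2(1), $\widehat P$ is a stable quotient doctrine in which $\top$ has a tabulation on every list. So $\widehat P\in\mathbf{QE}$. The same propositions show that $J$ is left covering.

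By Proposition 5.2(2) with $\varphi=\top$, the equivalence of Theorem 4.1 matches product-preserving interpretations of $\widehat P$ with interpretations of $P$ that preserve local products. By Lemma 5.3, this restricted equivalence is $\mathbf{QE}(\widehat P,R)\simeq\mathbf{Lco}(P,R)$.

Left covering morphisms compose by definition. A **QE**-morphism is left covering by Lemma 5.1. Conversely, a left covering morphism between objects of **QE** preserves quotients, and it preserves kernels by Lemma 5.3. It therefore preserves products by Lemma 5.1. So **QE** is a full sub-2-category, and the equivalence above exhibits $J$ as a bireflection.

Suppose $P$ also has local comprehensions. Let $\alpha\in\mathrm{Des}(\rho)$ have the full local comprehension $p$. The arrow $t$ in (5) is a strict comprehension of $\alpha_\rho$. It is full, since $\beta\langle t\rangle=\top$ implies $\beta(p)=\top$ and hence $\alpha\le\beta$. So $\widehat P\in\mathbf{QD}$. The preceding two paragraphs now apply with $\varphi=\alpha$ as well as $\varphi=\top$.

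The identification $\widehat P=\overline P$ was made in §3. ∎

**Comparison with Cioffo's theorem.** Let $P$ be biased, with the trivial coverage. Weak products of longer lists are obtained by iterating binary ones. So by Lemmas 5.1 and 5.3, a morphism $P\to R$ is left covering exactly when the comparison arrows
$$FW\to FX\times FY\qquad\text{and}\qquad FT\to1$$
are quotients, for weak binary products $W$ and weak terminal objects $T$. Preservation of local comprehensions is clause 3 of [C, Definition 6.12].

The condition on $T$ is not listed in that definition and must be added. The constant functor at $\emptyset$, into the subset doctrine on sets, satisfies all the listed clauses. It has no extension in **QD**, because $JT\to1$ is a quotient. With this correction, [C, Theorem 6.15] is a special case of Theorem A.

**A nontrivial coverage.** Take the subobject doctrine of a regular category, with the regular epimorphisms as covers. A total functional relation $\Phi:(X,\rho)\to(Y,\sigma)$ gives the map in which $x\mapsto y$ means $\Phi(x,y)=\top$. Conversely, a map presented by $e\mapsto f$ gives the relation $\exists u\,(eu=x\wedge\sigma(fu,y))$. So the base of $\widehat P$ is the ex/reg completion.

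## 6. Proof of Theorem B

Fix **Q**, with the bracket convention of §1. A *Q-limit* is a finite product [or a comprehension]. Call a doctrine *strict* if it is elementary and extensional [and has full strict comprehensions]. The objects of **Q** are strict.

In a strict doctrine, Q-limits are tabulations. For products this is part of being elementary. For a comprehension $p$ and arrows $u,v$ into its domain, let $m$ be a comprehension of $\delta(pu,pv)$. Then $pum=pvm$, so $um=vm$, and fullness gives $\delta(pu,pv)\le\delta(u,v)$.

An object of a stable quotient doctrine is *projective* if arrows out of it lift along quotients. By (C1), this is equivalent to asking that every quotient onto it splits. Retracts of projectives are projective. In $\overline P$ each $JX$ is projective, because an arrow $[f]:JX\to(Y,\lambda)$ lifts along $[1]:(Y,\sigma)\to(Y,\lambda)$.

**Proposition 6.1.** *For a biased elementary doctrine $P$ [with full weak comprehensions], the following are equivalent.*

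* *(a) $\overline P$ is a pseudo-retract in $\mathbf Q$ of $\overline S$, for some strict $S$.*
* *(b) The projectives of $\overline P$ are closed under Q-limits.*
* *(c) $P$ is essentially strict.*
* *(d) $\overline P\simeq\overline S$ in $\mathbf Q$, for some strict $S$.*

*Proof.* (a)⇒(b). Let $I:\overline P\to\overline S$ and $K:\overline S\to\overline P$ be morphisms of **Q** with $KI\cong1$. Let $t:T\to\mathbf A$ be a Q-limit tabulating $\varphi$, with every $A_i$ projective. Let $r:V\to T$ be a quotient. We construct a section of $r$.

Choose quotients $q_i:JY_i\to IA_i$, and let $t':T'\to J\mathbf Y$ tabulate $q^*I\varphi$. The corresponding Q-limit exists in $S$ and has kernel $\delta$. By Proposition 5.2(1) and Lemma 5.1, we may take $t'$ to be its image under $J$. Hence $T'$ is projective.

The cone $qt'$ factors through the tabulation $It$. Lifting that factorization along the quotient $Ir$ gives $l:T'\to IV$ with
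$$qt'=It\;Ir\;l.$$
Apply $K$ and transport along $KI\cong1$. We obtain quotients $\tilde q_i:KJY_i\to A_i$ and an arrow $\tilde l:KT'\to V$ such that
$$\tilde q\;Kt'=t\,r\,\tilde l,\qquad Kt'\text{ tabulates }\tilde q^*\varphi.$$
Since $A_i$ is projective, $\tilde q_i$ has a section $s_i$. The cone $st$ satisfies $\tilde q^*\varphi$, so $st=Kt'\,m$ for some $m:T\to KT'$. Then
$$t=\tilde qst=t\,r\,\tilde l\,m.$$
Factorizations through $t$ are unique, so $r\tilde lm=1$. The argument includes the case where $\mathbf A$ is empty.

(b)⇔(c). Let $p:W\to\mathbf X$ be a weak product [or a weak comprehension]. By Proposition 5.2(1) and Lemma 5.1, the corresponding Q-limit in $\overline P$ is $[p]:(W,\ker p)\to J\mathbf X$. Its vertex is projective exactly when $JW\to(W,\ker p)$ splits. A section is an arrow $[h]$ with $\ker p\le\ker h$ and $ph\approx p$. This is condition (S). So (c) says that Q-limits over objects of the form $JX$ are projective, and (b) implies (c).

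Conversely, if the $A_i$ are projective, each $c_{A_i}$ has a section. These sections exhibit the tabulation of $\varphi$ on $\mathbf A$ as a retract of the tabulation of $c_{\mathbf A}^*\varphi$ on $J\mathbf X$. So (c) implies (b).

(b)⇒(d). Let $S$ be the restriction of $\overline P$ to its projectives. By (b), $S$ is strict and its inclusion in $\overline P$ preserves products. With the trivial coverage on $S$, the inclusion satisfies the three conditions of Proposition 4.2. The first holds because products are preserved, the second because of the quotients $c_A$, and the third by projectivity. So $\overline S\simeq\overline P$. An equivalence preserves quotients and Q-limits, so this is an equivalence in **Q**.

(d)⇒(a) is immediate. ∎

*Proof of Theorem B.* Suppose $L\dashv U$ is as in (1). By a triangle isomorphism, $LP$ is a pseudo-retract of $LULP$ in **Q**. Now $LP\simeq\overline P$ and $LULP\simeq\overline{LP}$. The doctrine $LP$ is strict, because it belongs to **Q**. So $P$ is essentially strict by Proposition 6.1.

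Conversely, assume (2). For each $P\in\mathcal K$ choose a strict $S_P$ with $\overline{S_P}\simeq\overline P$, taking $S_R=R$ for $R\in\mathbf Q$. Let $\mathbf K(P,P')$ be the category of **ED**-morphisms $S_P\to S_{P'}$ [preserving comprehensions], and let $U$ be the forgetful 2-functor.

Give $S_P$ the trivial coverage. By Lemmas 5.1 and 5.3 and Proposition 5.2(2), the left covering morphisms $S_P\to R$ [preserving local comprehensions] are exactly the morphisms preserving Q-limits. Theorem A therefore shows that composition with $J$ is an equivalence
$$\mathbf Q(\overline{S_P},R)\simeq\mathbf K(P,UR).$$
So $U$ has a left biadjoint with $LP=\overline{S_P}\simeq\overline P$.

For the last assertion, let $\mathcal C$ be the category of finite free $G$-sets. Let $P(X)$ consist of the invariant subsets of $X$, with $\delta(x,y)=\{z:xz=yz\}$. The category has binary products and the weak terminal object $G$. The doctrine is extensional and has full strict comprehensions.

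For the empty cone with vertex $G$, condition (S) requires $h:G\to G$ with $hu=hv$ for all $u,v:G\to G$. But every endomorphism of the $G$-set $G$ is invertible, and there are $|G|>1$ of them. So (S) fails. ∎

**Example 6.2.** For **QD**, the obstruction can occur even when products are strict. On finitely generated free $\mathbb Z/4$-modules, let $P(X)$ consist of all submodules, with $\delta(x,y)=\{z:xz=yz\}$. This is an extensional elementary doctrine. A surjection from a free module onto a submodule gives a full weak comprehension.

Multiplication by $2$ on $\mathbb Z/4$ is a weak comprehension of $2\mathbb Z/4$. For this arrow, the first half of (S) forces $2h=2$. The second half, with $u=2$ and $v=0$, forces $2h=0$. So $P$ is not essentially strict.

Theorems A and B are compatible. In Theorem A an object $R\in\mathbf Q$ keeps its quotients as covers, and its completion is equivalent to $R$. In Theorem B it is treated as a bare biased doctrine, and its completion is $\overline R$.

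## 7. Proof of Theorem C

**Strictification.** Lemma 5.3 provides the 2-functor $\mathbf{ED}\to\mathbf{Bia}$. The unit $P\to P^s$ sends $X$ to the list $(X)$ and is the identity on predicates.

Let $R$ be an elementary doctrine with base $\mathcal D$. Restriction is an equivalence from product-preserving functors $G:\mathcal C_s\to\mathcal D$ to functors $F:\mathcal C\to\mathcal D$. For nonempty $\mathbf X$ we have $R(G\mathbf X)\cong R[F\mathbf X]$. On the empty list there is only one finite-meet-preserving map out of $\{\top\}$.

So natural families of semilattice maps $P^s(\mathbf X)\to R(G\mathbf X)$ correspond to families $P[\mathbf X]\to R[F\mathbf X]$ commuting with substitution. Equality on lists is componentwise on both sides, so the two conditions of preserving equality agree. The inequalities defining 2-cells also agree. Hence composition with the unit is an equivalence $\mathbf{ED}(P^s,R)\simeq\mathbf{Bia}(P,R)$.

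**The pseudomonad.** We use two standard facts.

* Suppose given 1-cells $J_P:P\to TP$ in a 2-category. Suppose each $P\to TP'$ has a left Kan extension along $J_P$, with invertible 2-cell. Suppose also that $1_{TP}$ is such an extension of $J_P$, and that these extensions preserve one another under composition. Then $T$ is a lax idempotent pseudomonad [MW, in dual form].
* The pseudoalgebras of such a pseudomonad are the objects $P$ for which $J_P$ has a left adjoint $L$ with invertible counit. A 1-cell $H$ between them is a pseudomorphism exactly when the mate $L'\,TH\Rightarrow HL$ is invertible [K, MW].

By Theorem A, $\overline P$ belongs to **Bia**. By Theorem 4.1(2), every quotient-preserving $G:\overline P\to R$ is the left Kan extension of $GJ$ along $J$. Quotient-preserving interpretations include the identities and are closed under composition. With Theorem 4.1(1), the first fact therefore applies to $TP=\overline P$.

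**Quotient doctrines are pseudoalgebras.** Let $R\in\mathbf{Bia}$ be a quotient doctrine. Let $L:\overline R\to R$ extend $1_R$, so that $LJ=1$. By Theorem 4.1(2), the identity of $J$ extends to $\eta:1\Rightarrow JL$. Uniqueness of extensions gives $L\eta=1$. So $L\dashv J$, with identity counit.

**Pseudoalgebras are quotient doctrines.** Suppose $L\dashv J_P$, with unit $\eta$ and invertible counit $\varepsilon$. Then $J$ is fully faithful on bases, so $P$ is extensional.

For $A=(X,\rho)$ put $q_A=Lc_A\,\varepsilon_X^{-1}:X\to LA$. Then $Jq_A=\eta_Ac_A$. Since $\varepsilon$ is an invertible 2-cell, $LJ\varphi=\varepsilon^*\varphi$ for every predicate $\varphi$. Hence, for $\varphi\in\mathrm{Des}(\rho)=\overline P[\mathbf A]$,
$$q_{\mathbf A}^*L\varphi=(\varepsilon^{-1})^*LJ\varphi=\varphi.\tag{7}$$
In particular $\ker q_A=\rho$. Arrows $g:X\to Y$ with $\rho\le\ker g$ are the same as arrows $A\to JY$. By the adjunction they factor uniquely through $q_A$. This proves (Q1).

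For $\psi\in P[L\mathbf A]$, the element $q_{\mathbf A}^*\psi$, viewed in $\overline P[\mathbf A]$, is $\eta^*J\psi$. A triangle identity gives
$$L(q_{\mathbf A}^*\psi)=(L\eta)^*\varepsilon^*\psi=\psi.$$
Together with (7), this proves (Q2).

A quotient doctrine with weak finite products is elementary. Indeed, factoring a weak product as $mq$ by Lemma 2.8(1) gives a product cone $m$ with kernel $\delta$.

**Pseudomorphisms.** Let $H:R\to R'$ be an interpretation between quotient doctrines, and let $\overline H$ be the extension of $JH$. The mate $L'\overline H\Rightarrow HL$ restricts to the identity along $J$, and $L'\overline H$ preserves quotients.

If $H$ preserves quotients, so does $HL$, and the mate is invertible by Theorem 4.1. Conversely, suppose the mate is invertible. Then $HLc_A$ is isomorphic to the quotient $L'\overline Hc_A$. Every quotient of $R$ is isomorphic to some $Lc_A$, so $H$ preserves quotients. ∎
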